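\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}
\parindent0em
\setlength\parskip{.1cm}

\title{Two formulae for the Morse moves in flow categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jones, Lobb and Sch\"utz showed that the Whitney trick and handle cancellation can be performed in a framed flow category without changing its Cohen-Jones-Segal stable homotopy type. We give a short proof.

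We treat moduli spaces as the zero sets of their Pontryagin-Thom collapse maps, and perform each move by one formula on these maps. The formula yields the new moduli spaces together with their embeddings and framings. Applied to the characteristic maps of the cells, the same formula yields the homotopy equivalence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $x$ and $y$ be critical points of adjacent index of a Morse-Smale function. Two flowlines from $x$ to $y$ of opposite sign can often be removed by the \emph{Whitney trick}. Once a single flowline is left, $x$ and $y$ themselves can be removed by \emph{handle cancellation}.

The first move does nothing to the Morse complex. The second is Gaussian elimination (see for example \cite[Lm.~4.2]{BN}), in which the new differential and its comparison with the old complex are given by
\begin{equation}\label{eq:gauss}
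\partial'_{ab}=\partial_{ab}-\partial_{xb}\,\partial_{xy}^{-1}\,\partial_{ay},
\qquad\qquad a\longmapsto a-x\,\partial_{xy}^{-1}\,\partial_{ay}.
\end{equation}
These are really one formula: the second is the first with each entry $\partial_{cb}$ replaced by the generator $c$.

A \emph{framed flow category} $\cC$ records framed moduli spaces $\M(a,b)$ of flowlines in all dimensions, and Cohen-Jones-Segal \cite{CJS} build from it a CW complex $|\cC|$ and a stable homotopy type $\X(\cC)$. Jones-Lobb-Sch\"utz \cite[Thms.~2.8 and 2.17]{JLS} carried both moves over to this setting, and the purpose of this paper is to give a simpler proof of their results. These appear here as Theorems \ref{thm:W} and \ref{thm:H}, and are as follows.

If $\M(x,y)$ contains two points of opposite sign, then deleting them and gluing up the faces through them gives a framed flow category $\cC_W$ with
\[
(\mbox{Whitney trick})\hspace{2.6cm}|\cC_W|\simeq|\cC|.
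\]
If $\M(x,y)$ is one point, then the spaces $\M(a,b)\cup(\M(x,b)\times\M(a,y))$ form a framed flow category $\cC_H$ on the objects other than $x$ and $y$, with
\[
(\mbox{Handle cancellation})\hspace{1.5cm}\X(\cC_H)\simeq\X(\cC).
\]

The difficult move is the second. In \cite{JLS} the cell of $x$ is collapsed by a chosen homeomorphism, the products $\M(x,b)\times\M(a,y)$ are embedded in three stages, and the corner structure of the cells is then deformed to make the embeddings neat. We instead write down \eqref{eq:gauss} for collapse maps. This is formula \eqref{eq:H}, and $\cC_H$ is its zero set, so the embeddings, the framings and their coherence come from the implicit function theorem. As in \eqref{eq:gauss}, putting the cells into the formula gives a map between the two CW complexes, and one sees on cellular chains that it is an equivalence. The Whitney trick is handled in the same way. Besides elementary differential topology we use only Whitehead's theorem and the fact that $\X(\cC)$ is well defined.

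The description of $|\cC|$ by collapse maps is the original one of \cite{CJS}; see also \cite[Prop.~3.27]{LS}, and \cite{CK}, where such data are called $\mathcal J$-modules and maps out of $|\cC|$ are studied. The idea of rotating an arc about a corner, which underlies our formula for the Whitney trick, is from \cite{JLS}. The moves have been extended and applied by Lobb-Orson-Sch\"utz \cite{LOS1,LOS2} and Sano \cite{Sano}, who quote \cite{JLS} for handle cancellation. Abouzaid-Blumberg \cite{AB} and Porcelli-Smith \cite{PS} have developed general theories of morphisms of flow categories. To use these one would still have to frame $\cC_H$ and construct a framed bimodule, and we do not need them.

\subsection{Plan of the paper}
Subsection \ref{sub:ffc} recalls the definitions, and Subsection \ref{sub:zero} contains two general lemmas, on zero sets and on collars. The two moves are treated in Subsections \ref{sub:W} and \ref{sub:H}. In Section \ref{sec:fr} we read off the framing of $\cC_H$, and Section \ref{sec:ex} has two examples.

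\section{Morse moves in framed flow categories}

\subsection{Framed flow categories}\label{sub:ffc}
We follow \cite[\S3]{LS} and \cite[\S2.1]{JLS}. Shift the grading so that it takes values in $\{0,\dots,N\}$, and let $O_m$ be the finite set of objects of grading $m$. Let $V_j=\R^{d_j}$ for $0\le j<N$, and let $V$ be their product. For $-1\le n<m\le N$, let $T_{n,m}$ be the orthant $[0,\infty)^{m-n-1}$ with coordinates $t_{n+1},\dots,t_{m-1}$. For $n\geq0$ put
\[
V_{n,m}=V_n\times\dots\times V_{m-1},\qquad \E_{n,m}=T_{n,m}\times V_{n,m}.
\]
The face $\{t_l=0\}$ of $\E_{n,m}$ is $\E_{n,l}\times\E_{l,m}$.

\begin{definition}\label{def:ffc}
A \emph{framed flow category} $\cC$ consists, for all $n<m$, of disjoint compact submanifolds $\M(a,b)\subset\E_{n,m}$, indexed by $(a,b)\in O_m\times O_n$, whose normal bundles are trivialized by $V_{n,m}$. We require that:
\begin{enumerate}
\item $\M(a,b)$ is \emph{neat}: its corners are its intersections with those of $\E_{n,m}$, and it meets each face orthogonally;
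\item the face $\partial_l\M(a,b)=\M(a,b)\cap\{t_l=0\}$ equals $\coprod_{c\in O_l}\M(c,b)\times\M(a,c)$ as a framed manifold.
\end{enumerate}
Composition is given by the inclusions in (2).
\end{definition}

Immersed moduli spaces are also allowed in \cite{JLS}, but they are stabilized and perturbed to embedded ones before $|\cC|$ is formed.

By \emph{tubes} for $\cC$ we mean disjoint tubular neighbourhoods
\[
\varphi_{a,b}\colon\M(a,b)\times[-\eps,\eps]^{\dim V_{n,m}}\longrightarrow\E_{n,m}
\]
which induce the framings and are products on the faces. For small $\eps$ we have the \emph{linear} tubes $p+\sum w_ke_k(p)$, where the $e_k(p)$ are the framing vectors orthogonal to $\M(a,b)$. Any other tubes are joined to these by a straight-line isotopy once $\eps$ is small.

Write $Y^+=Y\cup\{\infty\}$ for a one-point compactification, based at $\infty$. The space $Z_m=(O_m\times V)^+$ is a wedge of spheres $S_a$, one for each $a\in O_m$.

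\begin{definition}
A \emph{system} $f$ is a family of based maps $f_{n,m}\colon T_{n,m}^+\wedge Z_m\to Z_n$, for $0\le n<m\le N$. We regard $f_{n,m}$ as a map $Z_m\to Z_n$ depending on a parameter $\bt=(t_l)$, which we suppress, and we put $f_{m,m}=\id$. We require that
\begin{equation}\label{eq:face}
f_{n,m}=f_{n,l}\,f_{l,m}\quad\text{when }t_l=0,\qquad n<l<m,
\end{equation}
and that $f_{n,m}$ is the smash product of a map $(O_m\times\E_{n,m})^+\to(O_n\times V_{n,m})^+$, denoted by the same symbol, with the identity on the remaining $V_j$.

The \emph{realisation} $|f|$ is the quotient of $\bigvee_mT_{-1,m}^+\wedge Z_m$ in which a point $(\bt,z)$ with $t_l=0$ is identified with $(t_0,\dots,t_{l-1},f_{l,m}z)$.
\end{definition}

Thus $|f|$ is a based CW complex with a cell of dimension $m+\dim V$ for each $a\in O_m$. By construction, a based map $|f|\to X$ is the same thing as a family of based maps $f_{-1,m}\colon T_{-1,m}^+\wedge Z_m\to X$ which satisfies \eqref{eq:face} with $n=-1$. We call such a family an \emph{augmentation}.

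\begin{definition}
Given tubes for $\cC$, fix a diffeomorphism $\kappa\colon\R\to(-\eps,\eps)$ with $\kappa(0)=0$ and $\kappa'(0)=1$, and apply it to vectors coordinatewise. The \emph{collapse system} $f$ of $\cC$ sends $(a,\varphi_{a,b}(p,\kappa w))$ to $(b,w)$, and all other points to $\infty$. We put $|\cC|=|f|$ and $\X(\cC)=\Sigma^{-\dim V}\Sigma^\infty|\cC|$.
\end{definition}

This is the complex of \cite[Def.~2.4]{JLS}, with the outer faces of each cell collapsed in advance and the coordinates rescaled. We use that it is well defined \cite[Lms.~3.25 and 3.26]{LS}: shrinking the tubes or isotoping the framed embedding preserves the homotopy type of $|\cC|$, and enlarging $V$ or the range of gradings only suspends it. We stabilize so that all $d_j\ge2$. All our complexes are then simply connected, so by Whitehead's theorem \cite[Cor.~4.33]{Hat} a map between them that induces an isomorphism on homology is a homotopy equivalence.

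\subsection{Zero sets and collars}\label{sub:zero}
The \emph{zero sets} of a system $F$ are the spaces
\[
\{e\in\E_{n,m}: F_{n,m}(a,e)=(b,0)\},\qquad a\in O_m,\ b\in O_n.
\]
Call $F$ \emph{regular} if, for each $n<m$, these are disjoint, $F_{n,m}$ is a smooth submersion near them, and $\partial F_{n,m}/\partial t_l=0$ at those of their points where $t_l=0$.

\begin{lemma}\label{lem:zero}
The zero sets of a regular system $F$, framed by the derivative of $F$, form a framed flow category $\cC_F$, and $|\cC_F|\simeq|F|$.
\end{lemma}

\begin{proof}
The zero sets are closed in $\E_{n,m}^+$ and miss $\infty$, so they are compact. They are neat submanifolds by the implicit function theorem. Condition (2) of Definition \ref{def:ffc} is \eqref{eq:face}, since $F_{n,l}$ and $F_{l,m}$ act on separate coordinates.

Near the zero sets $F$ is invertible on each fibre of the linear tubes. Reparametrizing the fibres gives tubes with $F(a,\varphi_{a,b}(p,w))=(b,w)$. By compactness, for small $\eps$ each tube is the whole preimage of the $\eps$-cube. Let $f$ be the collapse system of these tubes. Let $c_m\colon Z_m\to Z_m$ apply $\kappa^{-1}$ to the coordinates in $V_j$ for all $j\ge m$, with value $\infty$ where this is undefined. Then $c_nF_{n,m}=f_{n,m}c_m$. So the $c_m$ induce a cellular map $|F|\to|f|$, which has degree one on every cell.
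\end{proof}

\begin{lemma}\label{lem:collar}
After an isotopy fixing the $0$-dimensional moduli spaces, we may assume that $\M(a,b)\cap\{t_l\le3\}=\partial_l\M(a,b)\times[0,3]$ as framed manifolds, for all $a,b,l$. The collapse system $f$ of any sufficiently small linear tubes then has an augmentation into $|\cC|$ such that
\begin{equation}\label{eq:collar}
f_{n,m}=f_{n,l}\,f_{l,m}\quad\text{whenever }t_l\le1,\qquad -1\le n<l<m.
\end{equation}
For $a\in O_m$, the map $f_{-1,m}$ takes $(1,\infty)^m\times\{a\}\times V$ homeomorphically, with degree one, onto the open cell of $a$. It takes all other points into lower cells.
\end{lemma}

\begin{proof}
Choose a smooth function $\lambda$ on $[0,\infty)$ with $\lambda=0$ on $[0,1]$, $\lambda'>0$ on $(1,\infty)$, and $\lambda(t)=t$ for $t\ge2$. For $r\in[0,1]$, let $\Lambda_r\colon\E_{n,m}\to\E_{n,m}$ replace each $t_l$ by $(1-r)t_l+r\lambda(t_l/3)$. At every point, the image of $d\Lambda_r$ contains the tangent space of the stratum into which that point is mapped. So $\Lambda_r$ is transverse to neat submanifolds, and the preimages $\Lambda_r^{-1}\M(a,b)$, with the pulled-back framings, form a smooth family of framed flow categories. The member $r=1$ has the required collars. The lift of $\partial/\partial r$ orthogonal to the members of the family is tangent to the faces and is a product on them, so its flow is the required isotopy.

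Small linear tubes are now products over $\{t_l\le2\}$. Hence for $n\ge0$ the identity \eqref{eq:collar} holds even for $t_l\le2$, and $f$ is unchanged when every $t_l$ is replaced by $\lambda(t_l)$. Define $f_{-1,m}$ by making this replacement in the quotient map $T_{-1,m}^+\wedge Z_m\to|f|$.
\end{proof}

From now on $\cC$ and $f$ are as in Lemma \ref{lem:collar}, and $x$ and $y$ are objects with $|x|=i$ and $|y|=i-1$. Say that a pair $(n,m)$ is \emph{crossing} if $-1\le n<i\le m$. For such a pair we write
\[
s=t_{i-1},\qquad t=t_i,
\]
with the convention that $s=0$ if $n=i-1$, and $t=0$ if $m=i$. Each move will replace the crossing maps by maps $F_{n,m}$ which satisfy, when $t_l=0$,
\begin{equation}\label{eq:bimod}
F_{n,m}=F_{n,l}\,f_{l,m}\quad(i\le l<m),\qquad F_{n,m}=f_{n,l}\,F_{l,m}\quad(n<l<i).
\end{equation}
These identities say that, together with the old non-crossing maps, the $F_{n,m}$ satisfy \eqref{eq:face}. The maps with $n\ge0$ will give the new flow category. Those with $n=-1$ will give the equivalence.

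\subsection{The Whitney trick in framed flow categories}\label{sub:W}
Suppose that $P,Q\in\M(x,y)$ have opposite signs. Since $d_{i-1}\ge2$, there is a framed arc $J\subset[\frac14,\infty)\times V_{i-1}$ which agrees with the two framed rays $[0,\infty)\times\{P,Q\}$ over $[\frac12,\infty)$, and which misses the rays over all other points of the moduli spaces from $O_i$ to $O_{i-1}$.

Put $r=\sqrt{s^2+t^2}$. Reading $\M(x,x)$ and $\M(y,y)$ as points, each crossing moduli space $\M(a,b)$ contains a piece
\[
\M(y,b)\times\{(s,v,t): r\le1,\ v\in\{P,Q\}\}\times\M(a,x).
\]

\begin{definition}\label{def:W}
We obtain $\cC_W$ from $\cC$ by replacing the middle factor of each such piece with the framed manifold $\{(s,v,t): r\le1,\ (r,v)\in J\}$.
\end{definition}

So $P$ and $Q$ are deleted from $\M(x,y)$. In $\M(a,y)$ and $\M(x,b)$ the faces through $P$ are joined to those through $Q$ along $J$. In $\M(a,b)$ the two corners are cut off and joined by rotating $J$ through a right angle. These are the moduli spaces of \cite[Def.~2.5]{JLS}, and a planar arc $J$ gives the framed embedding of \cite[Def.~2.6]{JLS}.

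\begin{theorem}\label{thm:W}
Definition \ref{def:W} gives a framed flow category, and $|\cC_W|\simeq|\cC|$.
\end{theorem}

\begin{proof}
Take $\eps$ small. The collapse map of $J$ and the other rays is a family of maps $k_r\colon Z_i\to Z_{i-1}$, constant in $r$ near $r=0$ and equal to $f_{i-1,i}$ for $r\ge\frac34$. For crossing pairs define
\begin{equation}\label{eq:W}
F_{n,m}=\begin{cases}f_{n,i-1}\;k_{\sqrt{s^2+t^2}}\;f_{i,m}&\text{if }s,t\le1,\\ f_{n,m}&\text{otherwise.}\end{cases}
\end{equation}
By \eqref{eq:collar} the two expressions agree where $s,t\le1$ and $r\ge\frac34$. Each case of \eqref{eq:W} satisfies \eqref{eq:bimod}, again by \eqref{eq:collar}. So we have a system $F$ with an augmentation into $|\cC|$.

For $n\ge0$, the three factors in \eqref{eq:W} act on separate coordinates. Each is a submersion wherever its value is not $\infty$, because $r$ is a submersion away from the origin and $k_r$ is constant near it. Near $t_l=0$ the map $F_{n,m}$ depends on $t_l$ only through $t_l^2$. The zero sets are those of Definition \ref{def:W}, which are disjoint by the choice of $J$. Hence $F$ is regular and $\cC_F=\cC_W$.

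The map $F_{-1,m}$ differs from $f_{-1,m}$ only where $s\le1$, and there both map into lower cells. So the induced map $|F|\to|\cC|$ is the identity on cellular chains, and Lemma \ref{lem:zero} completes the proof.
\end{proof}

\subsection{Handle cancellation in framed flow categories}\label{sub:H}
Now suppose that $\M(x,y)$ is a single point $*$.

\begin{definition}[{\cite[Def.~2.9]{JLS}}]\label{def:H}
The flow category $\cC_H$ has the objects of $\cC$ other than $x$ and $y$, and moduli spaces
\[
\M_H(a,b)=\M(a,b)\cup\big(\M(x,b)\times\M(a,y)\big).
\]
Since $\M(x,y)$ is a point, both $\M(x,b)\times\M(a,x)$ and $\M(y,b)\times\M(a,y)$ are faces of each of the two pieces. The pieces are glued along these faces by means of collars.
\end{definition}

The second piece is empty unless $(|b|,|a|)$ is crossing. We begin with the analogue of the factor $\partial_{xy}^{-1}\partial_{ay}$ in \eqref{eq:gauss}, which comes from widening the tube of $*$ until it fills $V_{i-1}$.

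\begin{lemma}\label{lem:h}
For small $\eps$ there are based maps $h_m\colon T_{i-1,m}^+\wedge Z_m\to S_x\subset Z_i$, for $m\ge i$, which are collapse maps of disjoint open tubular neighbourhoods of the $\M(a,y)$ and satisfy:
\begin{enumerate}
\item[(a)] $h_m=h_l\,f_{l,m}$ whenever $t_l\le1$, for $i\le l<m$;
\item[(b)] $h_i$ is the identity on $S_x$;
\item[(c)] $f_{i-1,i}\,h_m$ and $f_{i-1,m}$ have the same $S_y$-component.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\eps$ so small that the linear tubes of radius $2\eps$ are embedded, disjoint, and products over each $\{t_l\le2\}$. The linear tube of $*$ is the restriction of an affine automorphism $\psi$ of $V_{i-1}$ with $\psi(0)=*$. Choose a diffeomorphism $\gamma\colon\R\to(-2\eps,2\eps)$ which is the identity on $[-\eps,\eps]$. Let $\gamma_t$ be a smooth family of convex combinations of $\id$ and $\gamma$, equal to $\id$ for $t\le1$ and to $\gamma$ for $t\ge\frac32$. For $a\in O_m$ define
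\[
\tilde\varphi_a\colon\M(a,y)\times V_{i-1}\times V_{i,m}\to\E_{i-1,m},\qquad
\tilde\varphi_a(q,w,w')=\varphi_{a,y}(q,\gamma w,\kappa w'),
\]
except on the collar $\{*\}\times[0,2]\times\M(a,x)$, where we put
\[
\tilde\varphi_a\big((*,t,q'),w,w'\big)=\big(\psi\gamma_tw,\ t,\ \varphi_{a,x}(q',\kappa w')\big).
\]
For $a=x$ we read this as $\tilde\varphi_x(*,w)=\psi w$. In $\{t\le2\}$ we have widened only the part lying over the tube of $\M(a,x)$, and all other parts lie over tubes disjoint from that one. So the $\tilde\varphi_a$ are open embeddings with disjoint images.

Let $h_m$ send $(a,\tilde\varphi_a(q,w,w'))$ to $(x,\psi w,w')$, leaving the other $V_j$ alone, and send all other points to $\infty$. Then (b) is immediate, and (a) holds because $\tilde\varphi_a$ is a product over $\{t_l\le1\}$. The point $f_{i-1,i}(x,\psi w,w')$ lies in $\{y\}\times V$ exactly when $w$ is in the open $\eps$-cube, and then it equals $(y,\kappa^{-1}w,w')$. For such $w$ we have $\tilde\varphi_a(q,w,w')=\varphi_{a,y}(q,w,\kappa w')$, which gives (c).
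\end{proof}

For a crossing pair put
\[
g_{n,m}=f_{n,i}\,h_m.
\]
We wish to subtract $g_{n,m}$ from $f_{n,m}$. For a point $(\bt,z)$ of their domain, we measure the distances to the faces through $y$ and through $x$ by
\[
\sigma=\begin{cases}\min(s,1)&\text{if }f_{i-1,m}z\in\{y\}\times V,\\1&\text{otherwise,}\end{cases}
\qquad
\tau=\begin{cases}\min(t,1)&\text{if }f_{i,m}z\in\{x\}\times V,\\1&\text{otherwise.}\end{cases}
\]
The point of Lemma \ref{lem:h} is that
\begin{equation}\label{eq:agree}
f_{n,m}z=g_{n,m}z\qquad\text{if }\sigma<1\text{ or }\tau<1.
\end{equation}
Indeed, if $\tau<1$ then (a) and (b) give $g_{n,m}z=f_{n,i}h_if_{i,m}z=f_{n,i}f_{i,m}z=f_{n,m}z$. If $\sigma<1$ then (c) gives $g_{n,m}z=f_{n,i-1}f_{i-1,i}h_mz=f_{n,i-1}f_{i-1,m}z=f_{n,m}z$.

Fix a continuous function $\beta\colon[0,1]\to[0,\infty]$ with $\beta(0)=\infty$, which is finite and smooth on $(0,1]$, vanishes near $1$, and has $\beta'<0$ wherever $0<\beta<\infty$. Put $\mu=\beta(\sigma)+\beta(\tau)$. Let $u$ be the coordinate of $S^1=\R^+$, and let $\log\colon[0,\infty]\to S^1$ send both endpoints to the basepoint. Our formula for $F_{n,m}\colon S^1\wedge Z_m\to S^1\wedge Z_n$, where $Z_{-1}=|\cC|$, is
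\begin{equation}\label{eq:H}
F_{n,m}(u,z)=\log(u^2+\mu)\wedge\begin{cases}f_{n,m}z&\text{if }u\ge0,\\ g_{n,m}z&\text{if }u\le0.\end{cases}
\end{equation}
Where $\mu=0$ this is the usual difference of two maps on a suspension. As we approach a face through $x$ or $y$, the two maps become equal and $\mu$ cancels them.

We count $u$ as a new first coordinate of $V_{i-1}$, use the suspension of $f_{n,m}$ for non-crossing pairs, and discard the spheres $S_x$ and $S_y$.

\begin{lemma}\label{lem:F}
This defines a regular system $F$ on the objects other than $x$ and $y$, with an augmentation into $\Sigma|\cC|$.
\end{lemma}

\begin{proof}
\emph{Continuity.} Consider a point at which $f_{n,m}z$ or $g_{n,m}z$ is not the basepoint. If $t\le1$, both maps factor through $f_{i,m}$, so $f_{i,m}z\ne\infty$ and the sphere containing it is locally constant. If $s\le1$, then likewise one of $f_{i-1,m}z$ and $f_{i-1,i}h_mz$ is not $\infty$, so by (c) the case occurring in the definition of $\sigma$ is locally constant. Hence $\mu$ is continuous near such a point, and smooth if it is finite there. At the remaining points \eqref{eq:H} is continuous regardless of $\mu$, since $S^1$ is compact. The two halves agree at $u=0$: if $\mu=0$ both give the basepoint, and otherwise \eqref{eq:agree} applies.

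\emph{Faces.} Let $t_l=0$. If $l\ge i$, then $f_{n,m}$, $g_{n,m}$, $\sigma$ and $\tau$ are all obtained from their counterparts for $(n,l)$ by precomposing with $f_{l,m}$. If $l<i$, then $f_{n,m}=f_{n,l}f_{l,m}$ and $g_{n,m}=f_{n,l}g_{l,m}$, while $\mu$ is the same for $(n,m)$ as for $(l,m)$. This proves \eqref{eq:bimod}. Moreover $F_{n,i}$ sends $S^1\wedge S_x$ to the basepoint, since there $\tau=0$. Similarly $F_{i-1,m}$ meets $S^1\wedge S_y$ only in the basepoint, because of (c) and $\sigma=0$. So \eqref{eq:bimod} survives when $S_x$ and $S_y$ are discarded.

\emph{Regularity.} Let $n\ge0$. The maps $f_{n,m}$ and $g_{n,m}$ are submersions wherever their value is not $\infty$, and for each of them the zero sets are disjoint. So the zero sets of $F_{n,m}$ are disjoint. On them $u^2+\mu=1$. Where $u\neq0$, the function $u^2+\mu$ has non-zero derivative in $u$, and the second factor of \eqref{eq:H} is independent of $u$. Where $u=0$, one of $\beta(\sigma)$ and $\beta(\tau)$ lies in $(0,1]$, say the second. Then $\partial\mu/\partial t\neq0$, while nearby $f_{n,m}$ and $g_{n,m}$ are equal and independent of $t$. In both cases $F_{n,m}$ is a smooth submersion. Finally, near a zero with $t_l=0$ the map $F_{n,m}$ is independent of $t_l$. This follows from \eqref{eq:collar} and (a), together with the fact that at a zero $s=0$ forces $\sigma=1$ and $t=0$ forces $\tau=1$.
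\end{proof}

\begin{lemma}\label{lem:ident}
The flow category underlying $\cC_F$ is $\cC_H$.
\end{lemma}

\begin{proof}
Only crossing pairs need attention. Write a point of $\M(x,b)$ as $(e,v)$, where $v$ is its $V_{i-1}$-coordinate. The zero set of $g_{n,m}$ for the pair $(a,b)$ is a copy of $\M(x,b)\times\M(a,y)$, embedded by
\[
\big((e,v),q\big)\longmapsto\big(e,\tilde\varphi_a(q,\psi^{-1}v,0)\big).
\]
This embedding respects composition. It is $(e,q)$ when $v=*$, and it is $(e,v,0,q')$ when $q=(*,0,q')$. So on the faces through $y$ and $x$ it is the gluing map of Definition \ref{def:H}. The zero set of $F_{n,m}$ consists of the graph of $u=\sqrt{1-\mu}$ over the part $\{\mu\le1\}$ of $\M(a,b)$, and the graph of $u=-\sqrt{1-\mu}$ over the corresponding part of $\M(x,b)\times\M(a,y)$.

It remains to reparametrize the collars. The half $u\ge0$ of the surface $u^2+\beta(\sigma)+\beta(\tau)=1$ is a disc with three sides $\sigma=1$, $\tau=1$ and $u=0$, and is a product near the first two. Identify the square $[0,1]^2$ with this disc by straightening the corner at the origin, taking $\{\sigma\tau=0\}$ to $\{u=0\}$, and using a product map near each of the sides $\sigma=1$ and $\tau=1$. Use the mirror image for the half $u\le0$. Applied to the collar coordinates $(\sigma,\tau)$, these maps identify $\M(a,b)$ and $\M(x,b)\times\M(a,y)$ with the two graphs, and they match up exactly the faces $\{\sigma\tau=0\}$. The same rule is used for all $a$ and $b$, so it respects composition.
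\end{proof}

\begin{theorem}\label{thm:H}
The flow category $\cC_H$ has a framed embedding, with $V_{i-1}$ replaced by $\R\times V_{i-1}$, for which $|\cC_H|\simeq\Sigma|\cC|$. In particular $\X(\cC_H)\simeq\X(\cC)$.
\end{theorem}

\begin{proof}
Lemmas \ref{lem:zero}, \ref{lem:F} and \ref{lem:ident} give the framed embedding, an equivalence $|\cC_H|\simeq|F|$, and a cellular map $\Phi\colon|F|\to\Sigma|\cC|$. We compute $\Phi$ on reduced cellular chains, naming each cell after its object.

If $|a|<i$ then $\Phi(a)=a$ by Lemma \ref{lem:collar}. Let $|a|\ge i$. The half $u\le0$ of the cell of $a$ is mapped into the closed cell of $x$. A point of the half $u\ge0$ is mapped into lower cells unless all $t_l>1$. Where all $t_l>1$ we have $\mu=0$, and $\log u^2\wedge f_{-1,|a|}$ has degree one onto the open cell of $a$. So $\Phi(a)=a$, plus a multiple of $x$ if $|a|=i$.

Thus $\Phi$ is injective on chains, and its cokernel is free on $x$ and $y$. In the cokernel $\partial x=\pm y$, because $\M(x,y)$ is one point. The cokernel is therefore acyclic, and $\Phi$ is a homotopy equivalence.
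\end{proof}

\section{The framings of the new moduli spaces}\label{sec:fr}

Formula \eqref{eq:H} gives the framings of $\cC_H$ in every dimension. They are the derivatives of $(u^2+\mu,f_{n,m})$ where $u\ge0$, and of $(u^2+\mu,g_{n,m})$ where $u\le0$. Away from the glued faces, $\M(a,b)$ lies at $u=1$ and carries its old framing, stabilized. The product $\M(x,b)\times\M(a,y)$ lies at $u=-1$, where the first framing vector is reversed. In dimension zero we recover the sign rule of \cite[\S3]{JLS}, which is the one in \eqref{eq:gauss}.

\begin{proposition}
Let $|a|=i$ and $|b|=i-1$. The points of $\M(a,b)$ keep their signs in $\cC_H$, and a point $(B,A)\in\M(x,b)\times\M(a,y)$ has sign $-\sgn(B)\sgn(*)\sgn(A)$.
\end{proposition}

\begin{proof}
Here $\mu=0$ near the zero set, and the derivative of $\log u^2$ at $u=\pm1$ is $\pm2$. Near $(B,A)$ the map $g_{i-1,i}$ is composed of the inverse of the tube of $A$, the map $\psi$, and the inverse of the tube of $B$, up to orientation-preserving rescalings.
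\end{proof}

\begin{remark}
The framed embedding of $\cC_H$ in \cite{JLS} depends on auxiliary choices, and ours is constructed independently of it. The gluing formulae of \cite[\S3]{JLS} for $1$-dimensional moduli spaces rest on a further normalization of the $0$-dimensional ones. They are not part of the theorems proved here, and we have not rederived them.
\end{remark}

\section{Examples}\label{sec:ex}

\begin{example}
In \cite[Ex.~2.12]{JLS} we have $|a|=2$, $|x|=1$ and $|y|=|b|=0$. The spaces $\M(a,b)$ and $\M(a,y)$ are intervals, each with one end passing through $x$, and $\M(x,b)$ is a point. Formula \eqref{eq:H} places $\M(a,b)$ at $u=1$ and a copy of $\M(a,y)$ at $u=-1$. In the collar of the ends through $x$ it joins them by the U-turn $u^2+\beta(t)=1$. The U-turn stays away from the face $t=0$, so the resulting interval is already neatly embedded.
\end{example}

\begin{example}
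Take objects $a,x,y,b$ of gradings $3,2,1,0$. Let $\M(x,y)$ be a point, let $\M(a,y)$ and $\M(x,b)$ be framed circles representing the Hopf class $\eta$, and let all other moduli spaces be empty. Then $f_{0,3}$ is constant and $\mu$ vanishes wherever $g_{0,3}\ne\infty$. So $\M_H(a,b)$ is a torus, whose collapse map is up to sign the composite of those of the two circles. Hence $\X(\cC)\simeq S^0\cup_{\eta^2}e^3$.
\end{example}

\begin{thebibliography}{LOS18}

\bibitem[AB24]{AB} M.~Abouzaid and A.~J.~Blumberg, \emph{Foundation of Floer homotopy theory I: Flow categories}, arXiv:2404.03193.

\bibitem[BN07]{BN} D.~Bar-Natan, \emph{Fast Khovanov homology computations}, J. Knot Theory Ramifications \textbf{16} (2007), 243--255.

\bibitem[CJS95]{CJS} R.~L.~Cohen, J.~D.~S.~Jones and G.~B.~Segal, \emph{Floer's infinite-dimensional Morse theory and homotopy theory}, The Floer memorial volume, Progr. Math. 133, Birkh\"auser, 1995, 297--325.

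\bibitem[CK23]{CK} L.~C\^ot\'e and Y.~B.~Kartal, \emph{Equivariant Floer homotopy via Morse-Bott theory}, arXiv:2309.15089.

\bibitem[Hat02]{Hat} A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem[JLS17]{JLS} D.~Jones, A.~Lobb and D.~Sch\"utz, \emph{Morse moves in flow categories}, Indiana Univ. Math. J. \textbf{66} (2017), 1603--1657; arXiv:1507.03502.

\bibitem[LS14]{LS} R.~Lipshitz and S.~Sarkar, \emph{A Khovanov stable homotopy type}, J. Amer. Math. Soc. \textbf{27} (2014), 983--1042; arXiv:1112.3932.

\bibitem[LOS18]{LOS1} A.~Lobb, P.~Orson and D.~Sch\"utz, \emph{Framed cobordism and flow category moves}, Algebr. Geom. Topol. \textbf{18} (2018), 2821--2858.

\bibitem[LOS17]{LOS2} A.~Lobb, P.~Orson and D.~Sch\"utz, \emph{A calculus for flow categories}, arXiv:1710.01798.

\bibitem[PS24]{PS} N.~Porcelli and I.~Smith, \emph{Bordism of flow modules and exact Lagrangians}, arXiv:2401.11766.

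\bibitem[San21]{Sano} T.~Sano, \emph{A Bar-Natan homotopy type}, arXiv:2102.07529.

\end{thebibliography}
\end{document}
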